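# Magnon like strings and the exact mass threshold in I-brane background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least mass of a fundamental string with given angular momenta in the near horizon geometry of two intersecting stacks of NS5-branes. The bound holds for strings of arbitrary shape and is attained for all values of the charges. Whenever it exceeds the elementary chiral bound, the lightest strings rotate rigidly, and on each three-sphere they are circular or form a single magnon. We also find a dispersion relation without free parameters for all magnon like solutions, and decide which of them are supersymmetric. Finally we compute the least mass in the tree level superstring spectrum exactly in $\alpha'$. It differs from the classical value by a bounded amount, uniformly in the charges and the fivebrane numbers.

## 1. Introduction and Summary

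Much of what is known about the spectrum in the AdS/CFT correspondence [1] comes from classical strings with large charges. The giant magnon [2] is the best known example. Its dispersion relation is useful because it involves only conserved quantities and can be compared with a definite state of the dual theory. It is natural to look for relations of this quality in other holographic backgrounds.

One such background is the I-brane [3, 4], formed by $k_1$ and $k_2$ NS5-branes that share $R^{1,1}$. Its near horizon limit is

$$
R^{2,1}\times R_\phi\times SU(2)_{k_1}\times SU(2)_{k_2}. \tag{1.1}
$$

Homogeneous strings in this geometry were studied in [5]. Klusoň, Lee, Panigrahi and Park [6] then found magnon like strings moving on both spheres. They set one integration constant on each sphere to zero, and their dispersion relation still contains the velocity parameter of the ansatz. They asked for more general solutions, and whether the magnons are BPS.

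Further rigid solutions were given in [7, 8], with a two-form twice as large as that of [6]. In [9] the rigid ansatz was reduced to a Neumann–Rosochatius system, and an energy formula was obtained for special strings on one sphere. On $R\times S^3$ with pure NS-NS flux the rigid solutions are known to be trigonometric [10]. All these works study strings within an ansatz. They do not say how light a general string can be.

Here we answer that question. Let $J_i,\bar J_i$ be the left and right Cartan charges on the sphere $S^3_i$, and let $M^2=E^2-P_1^2-P_y^2-P_r^2$. Our main result is that every classical closed string satisfies

$$
\alpha' M^2\ \ge\ F=\min_{0\le s_1,s_2\le1}\max\{\Lambda,\bar\Lambda\},\qquad 
\Lambda=\sum_{i=1}^2\left[\frac{4J_i^2}{k_i}+k_i\Big(s_i^2-d_i^2+2(d_i-s_i)_+\Big)\right]. \tag{1.2}
$$

Here $x_+=\max(x,0)$, $d_i$ is the distance from $2J_i/k_i$ to the nearest even integer, and $\bar\Lambda$ is built in the same way from $\bar J_i$. The bound is attained for all charges. We carry out the minimization, classify the strings that saturate the bound, and allow arbitrary angle differences between the ends of the string. We also obtain:

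- a dispersion relation for all magnon like strings, with arbitrary integration constants and no velocity parameter, eq. (2.13);
- the sharp bound at fixed $SU(2)^4$ spins, eq. (2.25), and a bound in the full asymptotically flat geometry, eq. (2.27);
- a necessary and sufficient condition for a magnon like string to be BPS, eq. (2.28);
- the exact least mass in the tree level type IIB spectrum, eq. (3.4), which obeys $F-2\le\alpha'M^2_{\min}\le F+6$ for $k_i\ge3$.

Several ingredients are known. We use the general solution of the WZW model [11], its spectrum [12], and spectral flow as in [13, 14]. The inequality for one chirality on one sphere is a form of the Atiyah–Pressley convexity theorem [15], and we include a short proof. A leading Regge trajectory was extracted from a WZW spectrum in [16], for spin in $AdS_3$. What is new here is the solution of the coupled problem, in which monodromy ties the two chiralities together and level matching ties the two spheres together.

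The paper is arranged as follows. Section 2 treats the classical string: the magnon solutions, the bound, its extensions and supersymmetry. Section 3 treats the quantum string. Section 4 contains a discussion.

## 2. F-string in the I-brane background

For coincident branes the metric and two-form are

$$
ds^2=-dt^2+(dx^1)^2+\sum_{i=1}^2(\lambda_i+r_i^2)\Big(\frac{dr_i^2}{r_i^2}+d\theta_i^2+\sin^2\theta_i\,d\phi_i^2+\cos^2\theta_i\,d\psi_i^2\Big),\qquad b_{\phi_i\psi_i}=\lambda_i\cos^2\theta_i, \tag{2.1}
$$

with $\lambda_i=\alpha'k_i$. In the near horizon limit $\lambda_i+r_i^2$ is replaced by $\lambda_i$. Two orthonormal combinations $y,r$ of $\sqrt{\lambda_i}\ln r_i$ then complete a set of flat coordinates $x^\mu=(t,x^1,y,r)$. The dilaton is $\Phi_0-Qr$, where $Q^2=1/\lambda_1+1/\lambda_2$.

We use the conformal gauge Lagrangian

$$
\frac1{4\pi\alpha'}\left[G_{MN}(\dot X^M\dot X^N-X'^MX'^N)+2b_{MN}\dot X^MX'^N\right],\qquad 0\le\sigma\le2\pi .
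$$

The dilaton coupling is of higher order in $\alpha'$ and is restored in section 3. We put $\sigma^\pm=(\tau\pm\sigma)/2$, so that $\partial_\pm=\partial_\tau\pm\partial_\sigma$, and write $\langle\,\cdot\,\rangle$ for the average over $\sigma$. By a string we mean a smooth solution with $\partial_\pm t>0$. The index $i$ is dropped when only one sphere is involved.

Regard $S^3$ as the unit quaternions, and let $\mathbf I,\mathbf I'$ be two orthogonal imaginary units. Define

$$
g=\cos\theta\,e^{\psi\mathbf I}+\sin\theta\,e^{\phi\mathbf I}\,\mathbf I',\qquad L=\partial_+g\,g^{-1},\qquad R=g^{-1}\partial_-g . \tag{2.2}
$$

The currents $L,R$ are imaginary quaternions, that is, vectors in $R^3$. Their components along $\mathbf I$ are

$$
L\cdot\mathbf I=\cos^2\theta\,\partial_+\psi+\sin^2\theta\,\partial_+\phi,\qquad R\cdot\mathbf I=\cos^2\theta\,\partial_-\psi-\sin^2\theta\,\partial_-\phi .
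$$

The flux in (2.1) has the WZW value. The equations of motion and Virasoro constraints are therefore

$$
\partial_+\partial_-x^\mu=0,\quad \partial_-L_i=\partial_+R_i=0,\quad -(\partial_+x)^2=\sum_i\lambda_i|L_i|^2,\quad -(\partial_-x)^2=\sum_i\lambda_i|R_i|^2 . \tag{2.3}
$$

The general solution on each sphere is $g=g_L(\sigma^+)g_R(\sigma^-)$ [11].

A single magnon need not close. We therefore let $\phi_i,\psi_i$ change by fixed amounts $\Delta\phi_i,\Delta\psi_i$ along the string, while the other coordinates are periodic:

$$
g(\tau,\sigma+2\pi)=e^{\pi\delta\mathbf I}\,g(\tau,\sigma)\,e^{-\pi\bar\delta\mathbf I},\qquad \delta=\frac{\Delta\phi+\Delta\psi}{2\pi},\quad \bar\delta=\frac{\Delta\phi-\Delta\psi}{2\pi}. \tag{2.4}
$$

For closed strings we take $\delta=\bar\delta=0$. The conserved charges are

$$
P^\mu=\frac{\langle\dot x^\mu\rangle}{\alpha'},\qquad J=\frac k2\,u,\quad u=\langle L\cdot\mathbf I\rangle,\qquad \bar J=\frac k2\,\bar u,\quad\bar u=\langle R\cdot\mathbf I\rangle . \tag{2.5}
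$$

In terms of canonical momenta, $J-\bar J=P_\phi$ and $J+\bar J=P_\psi+\frac{k}{2\pi}\Delta\phi$.

By (2.3) the vectors $\partial_\pm x$ are causal and future directed. If $P$ is null, they are all parallel to $P$ and $L_i=R_i=0$. Otherwise we reparametrize $\sigma^\pm$ so that $P\cdot\partial_\pm x$ is constant, which changes neither (2.4) nor (2.5). Then $\partial_\pm x=\alpha'P+\zeta_\pm$, where $\zeta_\pm$ has zero mean and is orthogonal to $P$, hence spacelike or zero. Averaging the constraints gives

$$
\alpha'M^2=\sum_ik_i\langle|L_i|^2\rangle+\frac{\langle\zeta_+^2\rangle}{\alpha'}=\sum_ik_i\langle|R_i|^2\rangle+\frac{\langle\zeta_-^2\rangle}{\alpha'} . \tag{2.6}
$$

For null $P$ all terms in (2.6) vanish.

### 2.1 Magnon solutions on $R\times S^3_1\times S^3_2$

The ansatz of [6] takes $x^\mu$ linear in $\tau$ and

$$
\theta_i=\theta_i(\xi),\qquad\phi_i=\nu_i\tau+h_i(\xi),\qquad\psi_i=\omega_i\tau+f_i(\xi),\qquad\xi=\sigma-v\tau , \tag{2.7}
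$$

with $v^2\ne1$. In the notation of that paper $v=-\beta/\alpha$. Equivalently,

$$
g=e^{(\omega+\nu)\tau\mathbf I/2}\,\gamma(\xi)\,e^{(\omega-\nu)\tau\mathbf I/2}.
$$

We substitute $\tau=(2\sigma^+-\xi)/(1+v)$ in the left factor and $\tau=(2\sigma^-+\xi)/(1-v)$ in the right factor. This gives $g=e^{a\sigma^+\mathbf I}\tilde\gamma(\xi)e^{\bar a\sigma^-\mathbf I}$, where

$$
a=\frac{\omega+\nu}{1+v},\qquad \bar a=\frac{\omega-\nu}{1-v}.
$$

The outer factors map solutions to solutions. Hence $\tilde\gamma$ is itself a solution, which means $(1-v^2)(\tilde\gamma'\tilde\gamma^{-1})'=0$. The general rigid string is thus

$$
g=e^{a\sigma^+\mathbf I}\;e^{m\xi\,\mathbf n/2}\,g_0\;e^{\bar a\sigma^-\mathbf I}, \tag{2.8}
$$

with $m\ge0$, a unit imaginary quaternion $\mathbf n$ and a constant $g_0$. With $\bar{\mathbf n}=g_0^{-1}\mathbf ng_0$, its currents are

$$
L=a\mathbf I+\tfrac m2(1-v)\,e^{a\sigma^+\mathbf I}\mathbf n\,e^{-a\sigma^+\mathbf I},\qquad R=\bar a\mathbf I-\tfrac m2(1+v)\,e^{-\bar a\sigma^-\mathbf I}\bar{\mathbf n}\,e^{\bar a\sigma^-\mathbf I}. \tag{2.9}
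$$

Put $\cos\chi=\mathbf n\cdot\mathbf I$ and $\cos\bar\chi=\bar{\mathbf n}\cdot\mathbf I$. Since $\cos2\theta=\mathbf I\cdot g\mathbf Ig^{-1}$, the profile is

$$
\cos2\theta=\cos\chi\cos\bar\chi+\sin\chi\sin\bar\chi\,\cos m(\xi-\xi_0). \tag{2.10}
$$

We call the solution magnon like when $\theta$ is not constant. Periodicity of $\theta$ then makes $m$ an integer, the number of magnons. Comparing (2.8) with (2.4) gives

$$
a=\delta+w,\qquad\bar a=\bar\delta+\bar w,\qquad w,\bar w\in\mathbb Z,\qquad w+\bar w\equiv m\pmod 2 . \tag{2.11}
$$

From (2.9) we read off $|L|^2=2au-a^2+m^2(1-v)^2/4$ and $|R|^2=2\bar a\bar u-\bar a^2+m^2(1+v)^2/4$. Define

$$
A=\sum_i(4a_iJ_i-k_ia_i^2),\qquad\bar A=\sum_i(4\bar a_i\bar J_i-k_i\bar a_i^2),\qquad K=\sum_ik_im_i^2 .
$$

The two Virasoro constraints become

$$
\alpha'M^2=A+\tfrac14K(1-v)^2=\bar A+\tfrac14K(1+v)^2 . \tag{2.12}
$$

Their difference gives $v=(A-\bar A)/K$. Eliminating $v$, we obtain the dispersion relation

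$$
\boxed{\ \alpha'\left(E^2-P_1^2-P_y^2-P_r^2\right)=\frac{A+\bar A}2+\frac K4+\frac{(A-\bar A)^2}{4K}\ } \tag{2.13}
$$

For strings that are magnon like on both spheres, it contains only conserved charges, angle differences and integers.

The solutions of [6] are those that reach $\theta_i=\pi/2$, so that $\chi_i+\bar\chi_i=\pi$. For them (2.9) gives $(1+v)^2(|L|^2-u^2)=(1-v)^2(|R|^2-\bar u^2)$. Summing with weights $k_i$ yields, for $v\neq0$,

$$
M^2=\sum_i\frac1{\lambda_i}\,(P_{\phi_i}+v\,q_i)(P_{\phi_i}+q_i/v),\qquad q_i=P_{\psi_i}+\frac{k_i}{2\pi}\Delta\phi_i . \tag{2.14}
$$

This is the relation of [6], with a correction. The charges listed there, whose signs are opposite to ours, also satisfy (2.14), but the final formula printed there has different coefficients for $P_\phi^2$ and the cross term.

### 2.2 The mass of a general string

We now drop the ansatz. For integers $w,\bar w$ put $a=\delta+w$ and $\bar a=\bar\delta+\bar w$, and define

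$$
\gamma_w(\sigma^+)=e^{-a\sigma^+\mathbf I}g_L(\sigma^+),\qquad\bar\gamma_{\bar w}(\sigma^-)=g_R(\sigma^-)e^{-\bar a\sigma^-\mathbf I}.
$$

By (2.4), $\gamma_0\bar\gamma_0$ is invariant under $(\sigma^+,\sigma^-)\to(\sigma^++\pi,\sigma^--\pi)$. Separating variables, we find a constant $\mathcal M\in SU(2)$ such that

$$
\gamma_w(\sigma^++\pi)=(-1)^w\gamma_w(\sigma^+)\,\mathcal M,\qquad\bar\gamma_{\bar w}(\sigma^-+\pi)=(-1)^{\bar w}\mathcal M\,\bar\gamma_{\bar w}(\sigma^-). \tag{2.15}
$$

Let $\pi s$ be the distance from $1$ to $\mathcal M$ on the unit sphere, so $0\le s\le1$. Write $s^{(w)}=s$ for even $w$ and $s^{(w)}=1-s$ for odd $w$.

Over one period, $\gamma_w$ joins two points a distance $\pi s^{(w)}$ apart, and its speed is $|L-a\mathbf I|$. The Cauchy–Schwarz inequality gives $\langle|L-a\mathbf I|^2\rangle\ge(s^{(w)})^2$, that is,

$$
\langle|L|^2\rangle\ \ge\ u^2+(s^{(w)})^2-(u-\delta-w)^2 . \tag{2.16}
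$$

Equality holds exactly when $\gamma_w$ is a geodesic of constant speed $s^{(w)}$.

Let $d=\operatorname{dist}(u-\delta,2\mathbb Z)$ and $\bar d=\operatorname{dist}(\bar u-\bar\delta,2\mathbb Z)$. Maximizing separately over even and odd $w$, the last two terms of (2.16) become

$$
\varepsilon(d,s)=\max\{s^2-d^2,\ (1-s)^2-(1-d)^2\}=s^2-d^2+2(d-s)_+ . \tag{2.17}
$$

This function is non-negative and vanishes only at $s=d$. The same argument applies to $R$, with the same $s$. Define

$$
\Lambda(s_1,s_2)=\sum_ik_i\left[u_i^2+\varepsilon(d_i,s_i)\right],\qquad\bar\Lambda(s_1,s_2)=\sum_ik_i\left[\bar u_i^2+\varepsilon(\bar d_i,s_i)\right]. \tag{2.18}
$$

By (2.6), $\alpha'M^2$ is at least $\Lambda$ and at least $\bar\Lambda$, evaluated at the monodromy of the string. Hence **every string obeys**

$$
\boxed{\ \alpha'M^2\ \ge\ F=\min_{s\in[0,1]^2}\max\{\Lambda(s),\bar\Lambda(s)\}\ } \tag{2.19}
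$$

To show that the bound is attained, let $s$ be the minimizing point. On each sphere choose the $w$ that maximizes (2.16). Because $\varepsilon\ge0$, we have $|u-a|\le s^{(w)}$, so there is a unit $\mathbf n$ with $u=a+s^{(w)}\mathbf n\cdot\mathbf I$. Make the same choices for the right movers and set

$$
g=e^{a\sigma^+\mathbf I}\,e^{s^{(w)}\sigma^+\mathbf n}\;g_0\;e^{s^{(\bar w)}\sigma^-\mathbf n'}\,e^{\bar a\sigma^-\mathbf I}. \tag{2.20}
$$

The monodromies $(-1)^we^{\pi s^{(w)}\mathbf n}$ and $(-1)^{\bar w}e^{\pi s^{(\bar w)}\mathbf n'}$ both lie at distance $\pi s$ from $1$, so they are conjugate. Choosing $g_0$ to conjugate one into the other ensures (2.4).

The currents of (2.20) have the prescribed charges and constant norms, with $\sum k_i|L_i|^2=\Lambda$ and $\sum k_i|R_i|^2=\bar\Lambda$. Suppose $\Lambda\ge\bar\Lambda$. We take

$$
t=\sqrt{\alpha'\Lambda}\,\tau,\qquad x^1+iy=c\,e^{2i\sigma^-},\qquad 4c^2=\alpha'(\Lambda-\bar\Lambda),
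$$

with $r$ constant. Both constraints then hold pointwise and $\alpha'M^2=F$. If $\Lambda<\bar\Lambda$ we exchange left and right. If $F=0$ we take a point moving on a null line. Thus **the bound (2.19) is attained for all charges and all angle differences.**

### 2.3 The lightest strings

To evaluate $F$, consider $\mu\Lambda+(1-\mu)\bar\Lambda$ for $0\le\mu\le1$. Up to a constant, each sphere contributes

$$
k\left[s^2+2\mu(d-s)_++2(1-\mu)(\bar d-s)_+\right].
$$

This is strictly convex in $s$. It decreases below both $d$ and $\bar d$, and increases above both. Between them its derivative is $2k(s-\mu)$ if $d>\bar d$, and $2k(s-1+\mu)$ if $d<\bar d$. The unique minimum is therefore at

$$
s_i(\mu)=\begin{cases}\text{the point of }[\bar d_i,d_i]\text{ nearest to }\mu,& d_i\ge\bar d_i,\\[2pt] \text{the point of }[d_i,\bar d_i]\text{ nearest to }1-\mu,& d_i<\bar d_i .\end{cases} \tag{2.21}
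$$

Let $D(\mu)=\Lambda(s(\mu))-\bar\Lambda(s(\mu))$. The terms $s_i^2$ cancel in this difference, so $D$ is continuous, piecewise linear and non-increasing. Note that $s_i(1)=d_i$ and $s_i(0)=\bar d_i$.

For every $\mu$, $F$ lies between the values of $\mu\Lambda+(1-\mu)\bar\Lambda$ and $\max\{\Lambda,\bar\Lambda\}$ at $s(\mu)$. These two values agree at $\mu=1$ if $D(1)\ge0$, at $\mu=0$ if $D(0)\le0$, and at any zero of $D$. Hence

$$
F=\begin{cases}\sum_i4J_i^2/k_i,& D(1)\ge0,\\[2pt] \sum_i4\bar J_i^2/k_i,& D(0)\le0,\\[2pt] \Lambda(s(\mu_*)),\ \text{ where }D(\mu_*)=0,\ 0<\mu_*<1,&\text{otherwise.}\end{cases} \tag{2.22}
$$

The first two lines are the elementary chiral bounds, which follow from $\langle|L|^2\rangle\ge u^2$ and $\langle|R|^2\rangle\ge\bar u^2$. By (2.6), a string saturates the first exactly when $\zeta_+=0$ and $L_i=u_i\mathbf I$, and likewise for the second. In the third line $F$ is strictly larger than both. For example, $F=\sum_ik_iu_i^2$ would force $s_i(\mu_*)=d_i$, and so $D(1)=0$.

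Now let a string saturate the third line, and let $s$ be its monodromy. Then $\mu_*\Lambda(s)+(1-\mu_*)\bar\Lambda(s)\le F$, so strict convexity gives $s=s(\mu_*)$. At this point $\Lambda=\bar\Lambda=F$. It follows that $\zeta_\pm=0$, and that (2.16) is an equality for the best $w$ and $\bar w$ on both spheres. Each $g_i$ therefore has the form (2.20). There are two possibilities on each sphere.

*(i) $s$ lies strictly between $d$ and $\bar d$.* Then $w$ and $\bar w$ have opposite parity, and (2.21) gives $s^{(w)}=1-\mu_*$ and $s^{(\bar w)}=\mu_*$. The boundary condition reads

$$
e^{\pi\mu_*\,g_0\mathbf n'g_0^{-1}}=-e^{\pi(1-\mu_*)\mathbf n}=e^{-\pi\mu_*\mathbf n},
$$

so $g_0\mathbf n'g_0^{-1}=-\mathbf n$. The middle factors of (2.20) combine into $e^{[(1-\mu_*)\sigma^+-\mu_*\sigma^-]\mathbf n}g_0$. This is the solution (2.8) with

$$
m=1,\qquad v=2\mu_*-1 .
$$

Since $\varepsilon(d,s)$ and $\varepsilon(\bar d,s)$ are positive, neither $\mathbf n$ nor $\mathbf n'$ is parallel to $\mathbf I$. So $\theta$ is not constant.

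*(ii) $s=d$, or symmetrically $s=\bar d$.* Then $\varepsilon(d,s)=0$, so $L=u\mathbf I$. If $0<s<1$, the left monodromy is a non-central element of the circle generated by $\mathbf I$, and matching forces $g_0\mathbf n'g_0^{-1}=\pm\mathbf I$. If $s$ is $0$ or $1$, then (2.21) and $0<\mu_*<1$ give $\bar d=d$, so $R=\bar u\mathbf I$ as well. In both cases $\theta$ is constant and $\phi,\psi$ are linear in $\tau,\sigma$. This is a circular string, possibly shrunk to a point.

We conclude that **whenever $F$ exceeds the chiral bounds, every lightest string is rigid. On each sphere it is circular or a single magnon, and the magnon velocity is $v=2\mu_*-1$.** The velocity parameter of [6] is thus the Lagrange multiplier for level matching. When both spheres carry a magnon, $F$ is given by (2.13) with $m_1=m_2=1$.

For closed strings this regime needs both spheres. Indeed, for $\delta=0$ the function $u^2+\varepsilon(d,s)$ is a maximum of linear functions of $u$ and is even, so it is non-decreasing in $|u|$. If $|J_i|\ge|\bar J_i|$ for both $i$, the first line of (2.22) applies, and in the opposite case the second. The third line requires the two spheres to favour opposite chiralities.

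As an example take closed strings with $k_1=k_2=k$, $J_1=\bar J_2=J$ and $\bar J_1=J_2=0$. By symmetry $\mu_*=1/2$, and

$$
F=\frac{8J^2}k\quad\Big(0\le J\le\frac k4\Big),\qquad F=4J-\frac k2\quad\Big(\frac k4\le J\le\frac{3k}4\Big). \tag{2.23}
$$

The chiral bounds give only $4J^2/k$. For $k/4<J<3k/4$ the lightest strings carry one magnon on each sphere.

### 2.4 Fixed spins and the full geometry

A closed string conserves the vectors $\vec J=\frac k2\langle L\rangle$ and $\vec{\bar J}=\frac k2\langle R\rangle$. If their lengths are fixed, the bound can be improved. Rotate them so that $\langle L\rangle=u\mathbf I$ and $\langle R\rangle=\bar u\mathbf I$, with $u,\bar u\ge0$.

We use a sweep-out argument. The continuous function $x+\operatorname{dist}(g_L(0),g_L(x))$ vanishes at $x=0$ and is at least $\pi$ at $x=\pi$. At some $x_0\in(0,\pi]$ it equals $\pi$. Then $g_L(x_0)$ is at distance $x_0$ from $-g_L(0)$, so $e^{x_0\mathbf n}g_L(x_0)=-g_L(0)$ for some unit $\mathbf n$.

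The path $e^{x\mathbf n}g_L(x)$, $0\le x\le\pi$, starts at $g_L(0)$, passes through its antipode and ends at $-g_L(\pi)$. Its length is at least $\pi(1+s)$ and its speed is $|L+\mathbf n|$. Hence $\langle|L+\mathbf n|^2\rangle\ge(1+s)^2$, and

$$
\langle|L|^2\rangle\ \ge\ s^2+2(s-u). \tag{2.24}
$$

For $u<s$ this exceeds $u^2+\varepsilon(d,s)=s^2$ by $2(s-u)$. The same holds for $R$. Closed strings with spins $|\vec J_i|=k_iu_i/2$ and $|\vec{\bar J}_i|=k_i\bar u_i/2$ therefore obey

$$
\alpha'M^2\ \ge\ F_{\rm spin}=\min_{s\in[0,1]^2}\max\Big\{\Lambda+2\sum_ik_i(s_i-u_i)_+,\ \ \bar\Lambda+2\sum_ik_i(s_i-\bar u_i)_+\Big\}. \tag{2.25}
$$

This bound is also attained for all spins. If $u\ge s$, we can choose the best $w$ in (2.20) to be at least $1$. If $u<s$, we replace the left factors by $e^{-\sigma^+\mathbf I}e^{(1+s)\sigma^+\mathbf n}$ with $\mathbf n\cdot\mathbf I=(1+u)/(1+s)$. This path has monodromy $e^{\pi s\mathbf n}$ and saturates (2.24). In both cases the part of $L$ orthogonal to $\mathbf I$ rotates and averages to zero, so $\langle L\rangle=u\mathbf I$. The right movers are treated in the same way, and the rest of the construction is unchanged.

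Thus (2.25) is the exact classical leading Regge trajectory of the I-brane in all four spins.

The bounds also constrain the asymptotically flat geometry (2.1). At fixed $t$, the energy of a closed string with canonical data $(X^a,p_a)$ is

$$
E=\oint d\sigma\sqrt{G^{ab}\Pi_a\Pi_b+\frac{G_{ab}X'^aX'^b}{(2\pi\alpha')^2}},\qquad\Pi_a=p_a-\frac{b_{ab}X'^b}{2\pi\alpha'} . \tag{2.26}
$$

The two-form, the constraint $p_aX'^a=0$ and the angular momenta do not involve the metric. The same data therefore define a near horizon string with the same charges and some energy $E_0$.

In the region $r_i^2\le\varrho\,\lambda_i$ the spatial metrics satisfy $G_0\le G\le(1+\varrho)G_0$. Hence $E_0^2/(1+\varrho)\le E^2\le(1+\varrho)E_0^2$. Every near horizon string has $\alpha'E_0^2\ge F$, and a lightest one at rest can be translated into this region. Let $E_{\min}$ be the infimum of the energy over strings with the given charges that lie in this region at some time. Then

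$$
\frac F{1+\varrho}\ \le\ \alpha'E_{\min}^2\ \le\ (1+\varrho)F . \tag{2.27}
$$

In particular, a closed string with $\alpha'E^2<F$ cannot fall into the intersection $r_1=r_2=0$. At fixed spins the same statements hold with $F_{\rm spin}$.

### 2.5 Supersymmetric magnons

We return to closed strings in the near horizon geometry. The left moving Killing spinors are constant in the frame $(dx^\mu,\sqrt{\lambda_i}\,dg_i\,g_i^{-1})$ and satisfy the dilatino equation

$$
\Theta\epsilon=0,\qquad\Theta=Q\Gamma^r+\lambda_1^{-1/2}\Gamma^{(1)}+\lambda_2^{-1/2}\Gamma^{(2)} .
$$

Here $\Gamma^{(i)}$ is the suitably oriented product of the three gamma matrices along $S^3_i$, and $\Theta^2=0$. By $\kappa$-symmetry, the string preserves $\epsilon$ exactly when $\hat V\epsilon=0$ everywhere. Here $\hat V=V^M\Gamma_M$, and $V=(\partial_+x^\mu,\sqrt{\lambda_1}L_1,\sqrt{\lambda_2}L_2)$ is a null vector.

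Two null vectors that annihilate the same spinor are orthogonal, hence parallel. In a gauge with $t\propto\tau$, the vector $V$ must therefore be constant, with $\partial_+x=\alpha'P$. Moreover $\epsilon$ is annihilated by

$$
\{\Theta,\hat V\}=2\left(\alpha'QP_r+|L_1|\,\Sigma_1+|L_2|\,\Sigma_2\right),
$$

where $\Sigma_i$ is the product of the two gamma matrices of $S^3_i$ orthogonal to $L_i$. The $\Sigma_i$ commute and square to $-1$. This operator has a kernel only if $P_r=0$ and $|L_1|=|L_2|$.

Conversely, suppose that $V$ is constant and these two conditions hold. If $\Sigma_1\Sigma_2\epsilon_0=\epsilon_0$, then $\{\Theta,\hat V\}\epsilon_0=0$. So $\epsilon=\Theta\hat V\epsilon_0=-\hat V\Theta\epsilon_0$ is annihilated by both $\Theta$ and $\hat V$. The expansion of $\Theta\hat V(1+\Sigma_1\Sigma_2)$ contains $\Gamma^r\Gamma^t$ with non-zero coefficient. It does not contain the Hodge dual term, which would need both $\Gamma^1$ and $\Gamma^y$. Hence $\epsilon\ne0$ for some $\epsilon_0$ of the required chirality.

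The right moving supercharges work in the same way. For a magnon like solution, (2.9) shows that $L$ is constant only if $a=0$, and then $|L|=m|1-v|/2$. We find that **a string which is magnon like on both spheres is BPS if and only if**

$$
P_r=0,\qquad m_1=m_2,\qquad\text{and either }\ \omega_i=-\nu_i\ \ (i=1,2)\ \text{ or }\ \omega_i=\nu_i\ \ (i=1,2). \tag{2.28}
$$

Generic magnons are therefore not BPS. Supersymmetric ones do exist: $m_i=3$, $v=0$, $a_i=0$, $\bar a_i=1$ and $\cos\bar\chi_i=1/3$ solve (2.11) and (2.12). In the first case of (2.28) the mass is $\alpha'M^2=4(|\vec J_1|+|\vec J_2|)^2/(k_1+k_2)$. A mass linear in the spins is what one expects from the superalgebra of [3, 4], which has the rotation generators in the anticommutator of supercharges.

## 3. Quantum strings in the I-brane background

The background (1.1) is an exact worldsheet theory [3]. Each sphere contributes three free fermions and a bosonic $SU(2)$ model at level $k_i-2$. Its modules have spin $\ell_i\in\{0,\frac12,\dots,\frac{k_i-2}2\}$, equal for left and right movers [12]. We consider the tree level states that are delta function normalizable along $r$, with wave function $e^{(-Q+iP_r)r}$.

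The linear dilaton adds $\alpha'Q^2/4=\sum_i1/(4k_i)$ to the conformal weight. In light-cone gauge the left moving mass shell condition is therefore

$$
\frac{\alpha'M^2}4=H+N_B,\qquad H=\sum_i\Big(L_0^{(i)}+\frac1{4k_i}\Big)+L_0^F-\frac12 . \tag{3.1}
$$

Here $L_0^{(i)}$ belongs to the bosonic $SU(2)$ model and $L_0^F$ to the eight transverse fermions. The level $N_B$ of the bosons $y,r$ can be any non-negative integer. The right movers obey the same condition.

The charge $J_i$ is the sum of a bosonic and a fermionic part. The left movers are in the NS sector if both $J_i-\ell_i$ are integers, and in the R sector if both are half-odd. We call $(\ell_1,\ell_2)$ admissible if one of these holds for the left movers and one holds for the right movers. Put

$$
s_i=\frac{2\ell_i+1}{k_i},\qquad\text{so that}\qquad\frac{\ell_i(\ell_i+1)}{k_i}+\frac1{4k_i}=\frac{k_is_i^2}4 .
$$

Spectral flow by integers $(w_1,w_2)$ acts as

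$$
J_i\to J_i-\frac{k_iw_i}2,\qquad H\to H-\sum_i\Big(w_iJ_i-\frac{k_iw_i^2}4\Big). \tag{3.2}
$$

It maps the bosonic module $\ell_i$ to the module $\ell_i'=\ell_i$ for even $w_i$, and to $\ell_i'=\frac{k_i-2}2-\ell_i$ for odd $w_i$. Thus $s_i\to s_i^{(w_i)}$, exactly as in the classical theory. On the fermions it shifts the two charges by $w_1,w_2$. It preserves the NS and R sectors, and reverses the GSO projection when $w_1+w_2$ is odd.

The lowest value of $L_0^F-\frac12$ is $0$ in the R sector, for either projection. In the NS sector it is $0$ for the usual projection and $-\frac12$ for the reversed one. Bounding the flowed $H$ by its lowest value gives

$$
4H\ \ge\ \sum_ik_i\left[u_i^2+(s_i^{(w_i)})^2-(u_i-w_i)^2\right]-2\eta , \tag{3.3}
$$

where $u_i=2J_i/k_i$. Here $\eta=1$ in the NS sector with $w_1+w_2$ odd, and $\eta=0$ otherwise.

Choose each $w_i$ to maximize its bracket. The sum in (3.3) is then $\Lambda(s)$, and $|u_i-w_i|\le s_i^{(w_i)}$. The latter inequality says that the flowed charges satisfy $|J_i-k_iw_i/2|\le\ell_i'+\frac12$. We claim that (3.3) is then saturated.

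- In the R sector the fermionic ground states carry all four charges $(\pm\frac12,\pm\frac12)$, for either projection. Combined with the bosonic ground states, they realize every allowed charge in this range.
- In the NS sector the flowed charge lies in $\ell_i'+\mathbb Z$, so its modulus is at most $\ell_i'$. It is realized by a bosonic ground state, combined with the fermionic vacuum or with one neutral oscillator $\psi_{-1/2}$, as the projection requires.

The least value of $4H$ at given $\ell_i,J_i$ is therefore $\Lambda(s)-2\eta$. In the NS sector $d_i\neq s_i$, and the best $w_i$ is odd exactly when $d_i>s_i$. So $\eta=1$ precisely when the sector is NS and exactly one of $d_1>s_1$, $d_2>s_2$ holds. We define $\bar\eta$ in the same way for the right movers.

After the GSO projection, $H$ and $\bar H$ are both congruent to $\sum_ik_is_i^2/4$ modulo integers. Their difference can be made up by $N_B$ or $\bar N_B$ without changing the charges. We arrive at **the exact least mass of the tree level spectrum at given $J_i,\bar J_i$:**

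$$
\boxed{\ \alpha'M^2_{\min}=\min_{\ell_1,\ell_2\ \rm admissible}\ \max\left\{\Lambda(s)-2\eta,\ \bar\Lambda(s)-2\bar\eta\right\},\qquad s_i=\frac{2\ell_i+1}{k_i}\ } \tag{3.4}
$$

The functions $\Lambda,\bar\Lambda$ are the classical ones of (2.18). The only quantum effects are the discreteness of $s_i$ and the shifts $\eta,\bar\eta$.

In particular, every R-R state obeys the classical bound $\alpha'M^2\ge F$ without correction. Let $s^*$ be the classical minimizer. If each $k_is_i^*$ is an integer in $[1,k_i-1]$ with the parity of both $2J_i$ and $2\bar J_i$, then an R-R state has exactly the classical mass. It is a spectral flow of ground states, by the same integers $w_i,\bar w_i$ that label the classical solution.

For general charges let $k_i\ge3$, and suppose that states with these charges exist. Admissibility then only fixes the parity of $2\ell_1-2\ell_2$. We can choose $2\ell_1+1$ within $1$ of $k_1s_1^*$, and $2\ell_2+1$ of the required parity within $2$ of $k_2s_2^*$. Since $|\partial_s\varepsilon|\le2$, this raises $\Lambda$ and $\bar\Lambda$ by at most $2+4$. Hence

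$$
F-2\ \le\ \alpha'M^2_{\min}\ \le\ F+6 , \tag{3.5}
$$

uniformly in $k_1,k_2$ and in the four charges.

## 4. Discussion

We have found the least mass of a string on the I-brane at given angular momenta, for classical strings of any shape and for the tree level superstring. The magnon like solutions acquire a definite meaning. Single magnons and circular strings are the ground states whenever the chiral bounds cannot be reached. The magnon velocity is fixed by level matching, and the mass follows from a dispersion relation with no free parameter. Supersymmetry is a separate and more restrictive property, given by (2.28).

Some questions remain open. The quantum formula (3.4) fixes the Cartan charges, and we have derived the bound at fixed spins only classically. String loops are not included, and they become important at large negative $r$. In the asymptotically flat geometry, where the string equations are not expected to be integrable [17], the estimate (2.27) becomes exact only as $\varrho\to0$. Finally, we have identified the worldsheet states of the lightest magnons, but not the operators of the dual $2+1$ dimensional theory. Eq. (3.4) gives the thresholds that the correlation functions of those operators should reproduce.
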